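\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sd}{\langle\nabla\rangle}
\newcommand{\wo}{\widetilde{\omega}}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Optimal Schatten exponents]{Optimal Schatten exponents in probabilistic Strichartz estimates}
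\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hadama and Yamamoto introduced two randomizations of compact operators and proved Strichartz estimates for the resulting density functions in Schatten classes $\FS^\alpha$ with $\alpha\le2$. They left the optimal value of $\alpha$ open. We find it for both randomizations in every dimension, and we decide in each case whether the estimate holds at the critical exponent itself. For estimates in $L^p_tL^q_x$ with $p,q>2$, the optimal class is always strictly larger than the Hilbert--Schmidt class. For the singular value randomization, the critical exponent is $\min(p,q)$ when $d\ge2$. When $d=1$, a semiclassical obstruction can lower it, and there is exactly one pair $(p,q)$ at which it is not attained.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Strichartz estimates in Schatten classes}
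Let $U(t)=e^{it\Delta}$ on $\R^d$. For an operator $A$ with kernel $A(x,y)$, write $\rho(A)(x)=A(x,x)$. The Schatten norm $\|A\|_{\FS^\alpha}$ is the $\ell^\alpha$ norm of the singular values of $A$, and we put $\|A\|_{\CH^{s,\alpha}}=\|\sd^sA\sd^s\|_{\FS^\alpha}$. The study of infinitely many fermions (see \cite{LS}) leads to the inequality
\begin{equation}\label{eq:OS}
\|\rho(U(t)\gamma_0U(t)^*)\|_{L^p_t(\R;L^q_x(\R^d))}\ls\|\gamma_0\|_{\CH^{s,\alpha}},
\end{equation}
in which one wants $\alpha$ to be as large as possible. The case $s=0$ of the next theorem is due to Frank, Lewin, Lieb, and Seiringer and to Frank and Sabin. The case $s>0$ is due to Bez, Hong, Lee, Nakamura, and Sawano.

\begin{thm}[{\cite{FLLS}; \cite[Theorem 8]{FS}; \cite[Theorem 1.5]{BHLNS}}]\label{th:OS}
Let $d\ge1$, $p,q\in[1,\infty)$ and $2s=d-\frac2p-\frac dq\ge0$. If $\frac1\alpha=\frac1q+\frac1{dp}$ and $\alpha<p$, then \eqref{eq:OS} holds.
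\end{thm}

The critical cases outside this range were treated in \cite{HT,Go1,Go2,FLL}, and Gong, Hadama, and Toyoshima \cite{GHT} recently completed the classification for the scale-invariant form of \eqref{eq:OS}. The subject of this paper is the same classification problem for randomized $\gamma_0$.

\subsection{Randomization for compact operators}
Let $(g_n)_{n\ge1}$ and $(h_l)_{l\in\Z^d}$ be families of independent, real, mean-zero random variables on probability spaces $\Omega$ and $\widetilde\Omega$. We assume
\begin{equation}\label{eq:subg}
\E e^{\zeta g_n},\ \E e^{\zeta h_l}\le e^{C\zeta^2}\quad(\zeta\in\R),\qquad \inf_n\E g_n^2>0,\qquad\inf_l\E h_l^2>0.
\end{equation}
The last two conditions exclude degenerate randomizations and are used only in Section \ref{sec:opt}. Let $\Pi_l$ be the Fourier projection to $l+[0,1)^d$, and let $f^{\wo}=\sum_lh_l(\wo)\Pi_lf$ be the Wiener randomization of $f$.

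\begin{dfn}[\cite{HY}]
Let $\sd^\sigma\gamma_0\sd^\sigma=\sum_na_n|u_n\rangle\langle v_n|$ be a singular value decomposition. The \emph{singular value randomization} and the \emph{full randomization} of $\gamma_0$ are
\begin{align*}
\gamma_0^{\omega;\sigma}&=\sd^{-\sigma}\Big(\sum_na_ng_n(\omega)|u_n\rangle\langle v_n|\Big)\sd^{-\sigma},\\
\gamma_0^{\omega,\wo;\sigma}&=\sd^{-\sigma}\Big(\sum_na_ng_n(\omega)|u_n^{\wo}\rangle\langle v_n^{\wo}|\Big)\sd^{-\sigma}.
\end{align*}
\end{dfn}

We study the estimates
\begin{align}
\|\sd^\sigma\rho(U(t)\gamma_0^{\omega;\sigma}U(t)^*)\|_{L^r_\omega L^p_tL^q_x}&\ls r^{1/2}\|\gamma_0\|_{\CH^{\sigma,\alpha}},\label{eq:SR}\\
\|\sd^\sigma\rho(U(t)\gamma_0^{\omega,\wo;\sigma}U(t)^*)\|_{L^r_{\omega,\wo}L^p_tL^q_x}&\ls r^{3/2}\|\gamma_0\|_{\CH^{\sigma,\alpha}},\label{eq:FR}
\end{align}
for all $r\in[\max(p,q,2),\infty)$. It is enough to consider operators of finite rank. The estimates then show that the series in $n$ converges in the norm on the left, and this defines the density in general. The respective ranges of exponents are
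\begin{gather}
0\le\sigma<\frac d2,\qquad p,q\in[1,\infty),\qquad\frac2p+\frac dq=d-\sigma,\qquad\frac1q>\frac12-\frac1d,\label{eq:C1}\\
\sigma\ge0,\qquad p,q\in[2,\infty),\qquad\frac2p+\frac dq\le d.\label{eq:C2}
\end{gather}

\begin{thm}[Hadama--Yamamoto \cite{HY}]\label{th:HY}
Under \eqref{eq:C1}, the estimate \eqref{eq:SR} holds with $\alpha=\min(p,q,2)$. Under \eqref{eq:C2} and $\sigma<\frac d2$, the estimate \eqref{eq:FR} holds with $\alpha=2$.
\end{thm}

Hadama and Yamamoto applied these estimates to the Hartree equation, and they posed the optimality of $\alpha$ as an open problem. Their full randomization was later used in \cite{YDHXY} to study pointwise convergence of densities, again in $\FS^2$. We know of no earlier proof of \eqref{eq:SR} or \eqref{eq:FR} with $\alpha>2$, and of no earlier necessary condition on $\alpha$.

\subsection{Notations}
We write $Uf$ for the function $(t,x)\mapsto U(t)f(x)$. The parameters $k,K,N,\lambda,\mu,\nu$ are powers of $2$. For $X,Y,Z\in[0,1]$, put
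\[
\|F\|_{X,Y}=\|F\|_{L^{1/Y}_tL^{1/X}_x},\qquad|b|_Z=\|b\|_{\ell^{1/Z}}.
\]
In Sections \ref{sec:full} and \ref{sec:sv} we estimate squares, so the relevant values are
\[
X=2/q,\qquad Y=2/p,\qquad Z=2/\alpha.
\]
Finally, define
\[
\CB_z(u,v)=\sd^z\big(\sd^{-z}Uu\cdot\sd^{-z}\overline{Uv}\big).
\]
The function on the left of \eqref{eq:SR} is then $\sum_na_ng_n\CB_\sigma(u_n,v_n)$.

\subsection{Main results}
Define $\alpha_1$ and $\alpha_2$ by
\[
\frac1{\alpha_1}=\max\Big\{\frac1p,\ \frac1q,\ \frac1q+\frac1{dp}-\frac14\Big\},\qquad
\frac1{\alpha_2}=\max\Big\{\frac1{\alpha_1},\ \frac14+\frac1{2q}-\frac\sigma d,\ \frac12-\frac1{dp}-\frac\sigma d\Big\}.
\]

\begin{thm}[Singular value randomization]\label{th:SR}
Let $d\ge1$ and assume \eqref{eq:C1}. If $(d,p,q)\ne(1,\frac83,4)$, then \eqref{eq:SR} holds if and only if $\alpha\le\alpha_1$. If $(d,p,q)=(1,\frac83,4)$, then it holds if and only if $\alpha<\alpha_1=\frac83$.
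\end{thm}

We call $(d,\sigma,p,q)$ \emph{exceptional} if $\alpha_2>2$ and one of the following holds:
\begin{itemize}
\item[(E1)] $\alpha_2=p$ and $\frac{d+1}p=\frac d2-\sigma$;
\item[(E2)] $\alpha_2=q$ and $\frac dq=\frac d2-2\sigma$;
\item[(E3)] $\alpha_2=p$, $d=1$, $q=4$ and $\frac1p\in\{\frac38,\frac38-\sigma\}$.
\end{itemize}

\begin{thm}[Full randomization]\label{th:FR}
Let $d\ge1$ and assume \eqref{eq:C2}. If $(d,\sigma,p,q)$ is not exceptional, then \eqref{eq:FR} holds if and only if $\alpha\le\alpha_2$. If it is exceptional, then \eqref{eq:FR} holds if and only if $\alpha<\alpha_2$.
\end{thm}

\begin{rmk}
If $p,q>2$, then $\alpha_1,\alpha_2>2$, so both parts of Theorem \ref{th:HY} are strictly improved. If $\min(p,q)\le2$, then the critical exponent is $\min(p,q)$ and Theorem \ref{th:HY} is optimal. This includes the case $p=q=2$, which is used in \cite{HY} for the linearized Hartree equation. When $d\ge2$, we always have $\alpha_1=\min(p,q)$. When $d=1$ and $\sigma=0$, the results for the singular value randomization compare as follows.
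\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}\hline
&$1<q\le2$&$2<q<4$&$q=4$&$4<q<\infty$\\\hline
Theorem \ref{th:HY}&$\alpha\le q$&$\alpha\le2$&$\alpha\le2$&$\alpha\le2$\\\hline
Exact range&$\alpha\le q$&$\alpha\le\frac{4q}{q+2}$&$\alpha<\frac83$&$\alpha\le p$\\\hline
\end{tabular}
\end{center}
\end{rmk}

\begin{rmk}
The statement in \cite{HY} also includes the borderline $\frac1q=\frac12-\frac1d$, on which $p<2$. Our necessary conditions apply there too, so its exponent $\alpha=p$ cannot be raised. We do not discuss Lorentz space substitutes at the exceptional exponents.
\end{rmk}

\subsection{Strategy of the proof}
By Khintchine's inequality, \eqref{eq:SR} is a bound for the square function $(\sum_na_n^2|\CB_\sigma(u_n,v_n)|^2)^{1/2}$. In \cite{HY} this is estimated term by term, without using orthogonality. We regard its square as a positive linear function of $b_n=a_n^2$. H\"older's inequality then interpolates between bilinear estimates for single functions and Theorem \ref{th:OS}.

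For the full randomization, this gives the result when $\alpha_2<\min(p,q)$. To reach $\alpha=p$ we also localize in time. In dimension one, the localization rests on a bound for the number of time intervals, of all lengths at once, on which a solution can concentrate (Lemma \ref{lem:count}). Its proof is a form of the Hal\'asz--Montgomery large values argument \cite{Mo}. This is done in Section \ref{sec:full}.

For the singular value randomization, the low frequencies are covered by Section \ref{sec:full}. The remaining difficulty is to sum the high frequencies when $\alpha=\min(p,q)$. The densities of an orthonormal system at one frequency cannot be large on most of a big space-time box (Lemma \ref{lem:nonfill}), and we turn this into a Carleson condition. For a related way of summing scales, through the sharp maximal function, see \cite{RS,PRS}. This is done in Section \ref{sec:sv}.

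Section \ref{sec:opt} derives all the necessary conditions from one family of wave packets. It is modelled on the semiclassical and time-translation examples for \eqref{eq:OS} in \cite{FLLS,BHLNS}.

\section{Basic tools}

We use the Strichartz estimates (see \cite{KT}) in the form
\begin{equation}\label{eq:Str}
\||Uf|^2\|_{X,Y}\ls\|f\|_2^2\qquad(dX+2Y=d,\ Y<1).
\end{equation}
If $\widehat g$ is supported in $\{|\xi|\le K\}$ and $\widehat f$ in $\{|\xi|\ge N\}$ with $N\ge4K$, the bilinear estimate \cite{Bo,KV} states that
\begin{equation}\label{eq:bil}
\|Uf\,Ug\|_{L^2_{t,x}}^2\ls K^{d-1}N^{-1}\|f\|_2^2\|g\|_2^2.
\end{equation}
For $d=1$ and arbitrary $f,g\in L^2$, we have the identity \cite{OT}
\begin{equation}\label{eq:OT}
\||\partial_x|^{1/2}(Uf\,\overline{Ug})\|_{L^2_{t,x}}=C\|f\|_2\|g\|_2.
\end{equation}
By \eqref{eq:subg} and the large deviation estimate of \cite{BT},
\begin{equation}\label{eq:LDE}
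\Big\|\sum_nz_ng_n\Big\|_{L^r_\omega}\ls r^{1/2}\|z\|_{\ell^2}\qquad(r\ge2),
\end{equation}
and the same holds for $(h_l)$.

A finite family $(f_n)$ in $L^2$ is a \emph{Bessel system} if $\|\sum z_nf_n\|_2\le\|z\|_{\ell^2}$ for all $z$. Then $\|f_n\|_2\le1$, and $\sum b_n|f_n\rangle\langle f_n|$ has $\FS^{1/Z}$ norm at most $|b|_Z$. If all $\widehat{f_n}$ are supported in a set $E$, then
\begin{equation}\label{eq:Bessel}
\sum_n|Uf_n(t,x)|^2\le|E|.
\end{equation}
In Sections \ref{sec:full} and \ref{sec:sv}, $(u_n)$ and $(v_n)$ are arbitrary Bessel systems, and no constant depends on them. By approximation, we take their Fourier supports to be compact.

\begin{dfn}
A family $(F_n)$ of nonnegative functions of $(t,x)$ has \emph{type} $(X,Y,Z)$ if
\[
\Big\|\sum_nb_nF_n\Big\|_{X,Y}\le C|b|_Z\qquad\text{for all }b_n\ge0.
\]
A family $(F_{n,K})$ has \emph{summed type} $(X,Y,Z)$ if
\[
\Big|\Big(\Big\|\sum_nb_nF_{n,K}\Big\|_{X,Y}\Big)_K\Big|_Z\le C|b|_Z\qquad\text{for all }b_n\ge0.
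\]
\end{dfn}

\begin{lem}[Convexity]\label{lem:conv}
Let $F^j$ have type $V_j=(X_j,Y_j,Z_j)$ with constant $C_j$ for $j=0,1$. If $F\le(F^0)^{1-\theta}(F^1)^\theta$, then $F$ has type $(X,Y,Z)=(1-\theta)V_0+\theta V_1$ with constant $C_0^{1-\theta}C_1^\theta$. The same holds for summed types.
\end{lem}

\begin{proof}
Write $b=(b^{Z_0/Z})^{1-\theta}(b^{Z_1/Z})^\theta$ and apply H\"older's inequality in $n$, $x$, $t$ and $K$.
\end{proof}

We also need the identity $(L^{1/\theta_-},L^{1/\theta_+})_{\vartheta,1/\theta}=L^{1/\theta}$, where $\theta=(1-\vartheta)\theta_-+\vartheta\theta_+$. By the discrete $J$-method \cite[Chapters 3, 5]{BL}, it says that for $0<\theta_-<\theta<\theta_+\le1$ and $\beta>0$,
\begin{equation}\label{eq:J}
\Big\|\sum_Kf_K\Big\|_{L^{1/\theta}}\ls\sum_\pm\Big|\big(K^{\beta(\theta_\pm-\theta)}\|f_K\|_{L^{1/\theta_\pm}}\big)_K\Big|_\theta.
\end{equation}
If $0<X_-<X<X_+\le1$ and $X\le Y$, we may apply this at each time and use $|\cdot|_X\le|\cdot|_Y$. This gives
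\begin{equation}\label{eq:Jx}
\Big\|\sum_Kf_K\Big\|_{X,Y}\ls\sum_\pm\Big|\big(K^{\beta(X_\pm-X)}\|f_K\|_{X_\pm,Y}\big)_K\Big|_Y.
\end{equation}

\section{Estimates for the full randomization}\label{sec:full}

In this section we prove the sufficiency part of Theorem \ref{th:FR}.

\subsection{Reduction to a deterministic estimate}
Put $S_mf=\sum_l\jb l^{-m}|U\Pi_lf|^2$ and $S=S_0$. Note that $Sf\le\|f\|_2^2$. With $\kappa_{l'l}=\min(\jb{l-l'},\jb l)$, define
\[
G^{m,c}(u,v)={\sum_{l',l}}'\jb l^{-m}\kappa_{l'l}^c|U\Pi_{l'}u|^2|U\Pi_lv|^2,\qquad D^{m,e}(u,v)=(Su)^eS_mv.
\]
The primed sum runs over all pairs if $d\ge2$, and over $|l-l'|\ge2$ if $d=1$. We write $G^{m,c}$ and $D^{m,e}$ for the families obtained by inserting $(u_n,v_n)$.

\begin{prop}\label{prop:full}
Assume \eqref{eq:C2}. Let $\alpha\le\alpha_2$, with $\alpha<\alpha_2$ in the exceptional case. Then $G^{4\sigma,2\sigma}$ and $(D^{4\sigma,1}(u_n,u_n))_n$ have type $(X,Y,Z)$.
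\end{prop}

\begin{proof}[Proof of \eqref{eq:FR}, assuming Proposition \ref{prop:full}]
For scalars $z_{l'l}$, we have
\begin{equation}\label{eq:chaos}
\Big\|\sum_{l',l}h_{l'}h_lz_{l'l}\Big\|_{L^r_{\wo}}\ls r\sum_l|z_{ll}|+r\Big(\sum_{l',l}|z_{l'l}|^2\Big)^{1/2}.
\end{equation}
For the diagonal, this follows from $\|h_l^2\|_{L^r}\ls r$. The off-diagonal sum is four times the average, over uniformly random subsets $\Lambda$, of the sum over $l'\in\Lambda$, $l\notin\Lambda$. To that sum we apply \eqref{eq:LDE} twice.

The function in \eqref{eq:FR} is $\sum_na_ng_n\sum_{l',l}h_{l'}h_l\CB_\sigma(\Pi_{l'}u_n,\Pi_lv_n)$. Put $\widetilde f=\sum_l\jb l^\sigma\sd^{-\sigma}\Pi_lf$. Up to a constant, $(\widetilde u_n)$ and $(\widetilde v_n)$ are Bessel systems. The product $U\Pi_{l'}\widetilde u\,\overline{U\Pi_l\widetilde v}$ has spatial Fourier support in $l'-l+[-1,1]^d$, so
\[
|\CB_\sigma(\Pi_{l'}u,\Pi_lv)|\ls w_{l'l}\,\jb x^{-d-1}*|U\Pi_{l'}\widetilde u\,U\Pi_l\widetilde v|,\qquad w_{l'l}=\frac{\jb{l-l'}^\sigma}{\jb l^\sigma\jb{l'}^\sigma}.
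\]
We use \eqref{eq:LDE}, \eqref{eq:chaos} and Minkowski's inequality, and we drop the tildes. The left side of \eqref{eq:FR} is then at most $Cr^{3/2}\|\sum_na_n^2F_n\|_{X,Y}^{1/2}$, where
\[
F_n=S_{2\sigma}u_n\,S_{2\sigma}v_n+\sum_{l',l}w_{l'l}^2|U\Pi_{l'}u_n|^2|U\Pi_lv_n|^2.
\]
If $\jb l\le\jb{l'}$, then $w_{l'l}^2\ls\jb l^{-4\sigma}\kappa_{l'l}^{2\sigma}$. The pairs with $|l-l'|\le1$ contribute at most a multiple of the first term of $F_n$. Also $(S_{2\sigma}u)^2\le D^{4\sigma,1}(u,u)$. Hence
\[
F_n\ls G^{4\sigma,2\sigma}(u_n,v_n)+G^{4\sigma,2\sigma}(v_n,u_n)+D^{4\sigma,1}(u_n,u_n)+D^{4\sigma,1}(v_n,v_n),
\]
and Proposition \ref{prop:full} applies with $b_n=a_n^2$.
\end{proof}

\subsection{Preliminaries}
By H\"older's inequality, $G^{m,c}$ and $D^{m,e}$ are pointwise log-convex in their superscripts, so Lemma \ref{lem:conv} applies to them. The family $D^{m,e}$ decreases in both $m$ and $e$, and $G^{m,0}\le D^{m,1}$. Since $1\le\kappa_{l'l}\le\jb l$,
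\begin{equation}\label{eq:mono}
G^{4\sigma,2\sigma}\le G^{m,c}\qquad\text{if }m\le4\sigma\text{ and }m-c\le2\sigma.
\end{equation}
The functions $G^{m,c}(u,v)$ and $D^{m,1}(u,v)$ have spatial Fourier support in $[-2,2]^d$. By Bernstein's inequality, \emph{we may therefore increase $X$} when we prove that they have type $(X,Y,Z)$.

From now on, a triple $(X,Y,Z)$ determines the numbers
\begin{equation}\label{eq:mc}
m=d(1+X-2Z),\qquad c=Y-d(Z-X).
\end{equation}
These are affine functions, and $(m,c)=(0,1)$ at $(1,1,1)$. Increasing $X$ increases $m$ and $c$ by the same amount.

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(a)] $G^{0,1}$ has type $(1,1,1)$. If $d=1$, so does $D^{0,2}$.
\item[(b)] $D^{0,0}$ has type $(1,0,1)$, and $D^{m',0}$ has type $(0,0,0)$ for every $m'>d$.
\item[(c)] If $c=0$, $m\ge0$ and $0<Y<Z$, then $D^{m,0}$ has type $(X,Y,Z)$.
\end{itemize}
\end{lem}

\begin{proof}
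For every pair in the primed sum,
\[
\|U\Pi_{l'}u\,U\Pi_lv\|_{L^2_{t,x}}^2\ls\jb{l-l'}^{-1}\|\Pi_{l'}u\|_2^2\|\Pi_lv\|_2^2.
\]
For $d=1$ this follows from \eqref{eq:OT}. For $d\ge2$ it follows from \eqref{eq:bil} and Galilean invariance if $|l-l'|$ is large, and from \eqref{eq:Str} and Bernstein's inequality otherwise. When $d=1$, \eqref{eq:Str} also gives $\|Su\|_{L^3_{t,x}}\ls\|u\|_2^2$. This proves (a). Part (b) is conservation of mass and \eqref{eq:Bessel}.

For (c), let $\gamma=\sum b_n|v_n\rangle\langle v_n|$ and $\gamma'=\sum_l\jb l^{-m}\Pi_l\gamma\Pi_l$. Then $\sum b_nS_mv_n=\rho(U\gamma'U^*)$. Passing to the block diagonal part does not increase Schatten norms, so $\|\gamma'\|_{\CH^{m/2,1/Z}}\ls|b|_Z$. Since $Z=X+Y/d$ and $m=d-dX-2Y$, Theorem \ref{th:OS} applies.
\end{proof}

\begin{lem}[Localization in time]\label{lem:loc}
Let $0<X<Y=Z<1$, $m\ge0$ and $c>0$. For every interval $I$,
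\begin{equation}\label{eq:loc}
\Big\|\one_I(t)\sum_nb_nS_mv_n\Big\|_{X,Y}\ls|I|^c|b|_Y.
\end{equation}
Moreover, $D^{m,e}$ has type $(X,Y,Y)$, where $e=1$ if $d\ge2$ and $e=2Y$ if $d=1$.
\end{lem}

\begin{proof}
Lemma \ref{lem:basic}(c) applies at $(X,Y-c,Y)$, and H\"older's inequality in time gives \eqref{eq:loc}.

Let $I$ run over the intervals $[j,j+1)$, $j\in\Z$, and put $s_I(u)=\sup_{I\times\R^d}Su$. We claim that $\sum_Is_I(u)^{e/Y}\ls1$ when $\|u\|_2\le1$. Here $e/Y>1$ if $d\ge2$, and $e/Y=2$ if $d=1$. So \eqref{eq:Str} and Bernstein's inequality show that $\psi_l(t)=\|U(t)\Pi_lu\|_\infty^2$ satisfies $\|\psi_l\|_{L^{e/Y}}\ls\|\Pi_lu\|_2^2$. The function $U\Pi_0u$ has bounded Fourier support in time, and hence $\sup_I\psi_0\ls\inf_I\jb t^{-2}*\psi_0$. By Galilean invariance the same holds for every $\psi_l$. Summing in $l$ proves the claim.

Now apply \eqref{eq:loc} on each $I$ with coefficients $b_ns_I(u_n)^e$, and sum the $(1/Y)$-th powers over $I$.
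\end{proof}

\subsection{Key estimate in dimension one}
Let $d=1$. For $\lambda\le1$, let $\mathcal I_\lambda$ be the set of dyadic intervals of length $\lambda^{-2}$. For $I\in\mathcal I_\lambda$, put
\[
\delta_I(u)=|I|^{-1}\big|\{t\in I:\|Su(t)\|_{L^\infty_x}>\lambda/2\}\big|.
\]

\begin{lem}\label{lem:count}
If $\|u\|_2\le1$ and $\beta>\frac12$, then $\sum_{\lambda\le1}\sum_{I\in\mathcal I_\lambda}\delta_I(u)^\beta\ls1$.
\end{lem}

\begin{proof}
Since $\delta_I\le1$, it suffices to show that any collection of $M$ intervals with $\delta_I(u)>\delta$ has $M\ls\delta^{-1/2}$.

Let $\mathbf u=(\Pi_lu)_l\in L^2(\R;\ell^2)$, so that $Su=\|U\mathbf u\|_{\ell^2}^2$. In each $I$ of the collection, choose a set $E_I$ of measure $\delta|I|$ on which $\|U(t)\mathbf u\|_{L^\infty_x\ell^2}\ge\frac12|I|^{-1/4}$. By duality, there is $f_I$ with $\|f_I(t)\|_{L^1_x\ell^2}\le\one_{E_I}(t)$ such that
\[
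\psi_I=\delta^{-1}|I|^{-3/4}\int U(-t)f_I(t)\,dt\qquad\text{satisfies}\qquad\operatorname{Re}\langle\mathbf u,\psi_I\rangle\ge\tfrac14.
\]
For $|I|\le|J|$, the dispersive estimate gives
\begin{align*}
|\langle\psi_I,\psi_J\rangle|&\ls\delta^{-2}(|I||J|)^{-3/4}\int_{E_I}\int_{E_J}\frac{dt'\,dt}{|t-t'|^{1/2}}\\
&\ls\Big(\frac{|I|}{|J|}\Big)^{1/4}\min\Big\{\delta^{-1/2},\Big(\frac{|J|}{\dist(I,J)}\Big)^{1/2}\Big\}.
\end{align*}
Let $R\ge1$. Given $I$, there are $O(R)$ intervals $J$ of each length $|J|\ge|I|$ with $\dist(I,J)\le R|J|$. Therefore
\[
\frac{M^2}{16}\le\Big\|\sum_I\psi_I\Big\|^2\le CR\delta^{-1/2}M+CR^{-1/2}M^2.
\]
We conclude by taking $R$ to be a large constant.
\end{proof}

\begin{prop}\label{prop:1D}
Let $d=1$ and $u_n=v_n$. Let $0<X<Y=Z<1$, $X\le\frac12$ and $X+2Y\le2$, so that $m=1+X-2Y$.
\begin{itemize}
\item[(i)] If $X<\frac12$, then $D^{\max(m,0),1}$ has type $(X,Y,Y)$.
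\item[(ii)] If $X=\frac12$ and $Y<\frac34$, then $D^{m',1}$ has type $(X,Y,Y)$ for every $m'>m$.
\end{itemize}
\end{prop}

\begin{proof}
Put $H^m_{n,\lambda}=\one_{\{\lambda/2<Su_n\le\lambda\}}S_mu_n$, so that $D^{m,e}\le\sum_{\lambda\le1}\lambda^eH^m_\lambda$.

\emph{Step 1: estimates for $H_\lambda$.} In this step $(X,Y)$ is a general point. Let $I\in\mathcal I_\lambda$. The function $H^0_{n,\lambda}(t)$ has $L^1_x$ norm at most $1$ and $L^\infty_x$ norm at most $\lambda$. On $I$, it vanishes outside a set of times of measure $\lambda^{-2}\delta_I(u_n)$. So for $X_0\in[0,1]$,
\[
\|\one_IH^0_{n,\lambda}\|_{X_0,1}\le\lambda^{-1-X_0}\delta_I(u_n).
\]
Next, let $0<X_1<Y_1<1$ and $m_1=1+X_1-2Y_1\ge0$. By \eqref{eq:loc}, the family $\one_IH^{m_1}_\lambda$ has type $(X_1,Y_1,Y_1)$ with constant $C\lambda^{-2X_1}$. For $(X,Y)=\theta(X_0,1)+(1-\theta)(X_1,Y_1)$, Lemma \ref{lem:conv} gives
\[
\Big\|\one_I\sum_nb_nH^{(1-\theta)m_1}_{n,\lambda}\Big\|_{X,Y}\ls\lambda^{-\beta}\big|(b_n\delta_I(u_n)^\theta)_n\big|_Y,\qquad\beta=\theta(1+X_0)+2(1-\theta)X_1.
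\]
If $\theta>Y/2$, Lemma \ref{lem:count} lets us sum the $(1/Y)$-th powers over $I$ and $\lambda$. Hence $\lambda^\beta H_\lambda^{(1-\theta)m_1}$ has summed type $(X,Y,Y)$. Two choices of the parameters give the following.
\begin{itemize}
\item[(H1)] If $Y/2<X<Y<1$ and $m\ge0$, then $\lambda^{2X}H^m_\lambda$ has summed type $(X,Y,Y)$. Here we take $X_0=1$ and $\theta\in(Y/2,X)$.
\item[(H2)] If $\frac23<Y<1$ and $0<X\le2Y-1$, then $\lambda^{X+2Y-1}H^0_\lambda$ has summed type $(X,Y,Y)$. Here we take a small $\ep>0$ and
\[
\theta=2Y-1-\ep,\qquad X_0=\frac{X-\ep}\theta,\qquad X_1=\frac\ep{1-\theta},\qquad Y_1=\frac{1+X_1}2.
\]
\end{itemize}

\emph{Step 2: proof of (ii).} Choose $X_-<\frac12<X_+$ so close to $\frac12$ that (H1) applies at $(X_\pm,Y)$ and $1+X_\pm-2Y\le m'$. Then apply \eqref{eq:Jx} with $\beta=2$ to $f_\lambda=\lambda\sum_nb_nH^{m'}_{n,\lambda}$.

\emph{Step 3: proof of (i) for $Y>\frac34$.} By increasing $X$, we may assume $X=2-2Y$. Then $X<2Y-1$, so (H2) applies at $(X_\pm,Y)$ for $X_\pm$ close to $X$. Apply \eqref{eq:Jx} with $\beta=1$ to $f_\lambda=\lambda\sum_nb_nH^0_{n,\lambda}$.

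\emph{Step 4: proof of (i) for $Y<\frac34$.} By increasing $X$ to $2Y-1$ if necessary, we may assume $0\le m<1$. We still have $X<\frac12$. Summing a geometric series in (H1), we see that
\begin{equation}\label{eq:geo}
D^{m,e}\text{ has type }(X,Y,Y)\text{ if }Y/2<X<Y\text{ and }e>2X.
\end{equation}
This settles the case $X>Y/2$.

If $X\le Y/2$, then $X\le(1-m)/3$. We move along the line $2Y=1-m+X$, on which $m$ is constant. At the point with first coordinate $X_2=\frac25(1-m)$, \eqref{eq:geo} applies with $e=\frac9{10}$. At a point with small first coordinate $X_1>0$, Lemma \ref{lem:loc} applies with $e=1-m+X_1\le1+X_1$. By convexity, $D^{m,e}$ has type $(X,Y,Y)$ with
\[
e\le1+X_1-\frac1{10}\cdot\frac{X-X_1}{X_2-X_1}.
\]
The right side is less than $1$ for small $X_1$.

Finally, the case $Y=\frac34$ of (i) follows by convexity from the points $(X,\frac34\pm\ep)$, at which $m<0$.
\end{proof}

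\subsection{Proof of Proposition \ref{prop:full}}
If $d\ge2$, then $D^{4\sigma,1}\le G^{4\sigma,2\sigma}$. So $D$ needs a separate argument only when $d=1$.

Suppose first that $\max(X,Y)=1$, so that $\alpha_2=2$. Both families are bounded by products of the form $Su\,Sv$. By \eqref{eq:Str} and Bernstein's inequality, $\|Su\|_{X/2,Y/2}\ls1$. The triangle inequality then gives type $(X,Y,1)$. From now on $X,Y<1$, and hence $\alpha_2>2$.

For fixed $d$ and $\sigma$, the exceptional points $(X,Y)$ lie on finitely many horizontal and vertical lines. Each of them is therefore the midpoint of the non-exceptional points $(X\pm2\ep,Y\mp d\ep)$, which satisfy \eqref{eq:C2} for small $\ep$. Since $\alpha_2$ is continuous, Lemma \ref{lem:conv} reduces the proof to the non-exceptional case with $Z=2/\alpha_2<1$.

In the notation \eqref{eq:mc}, the definition of $\alpha_2$ says that
\begin{equation}\label{eq:five}
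X\le Z,\qquad Y\le Z,\qquad c\le\frac d2,\qquad m\le4\sigma,\qquad m-c\le2\sigma,
\end{equation}
with at least one equality. As $c\le Y<1$, the third can be an equality only when $d=1$.

\subsubsection{The case $Z>\max(X,Y)$}
One of the last three relations in \eqref{eq:five} is an equality. If $c\ge0$, this implies $m\ge0$; for the third relation, note that $d=1$ and $c=\frac12$ give $m=2-X-2Y\ge0$. If $c<0$, we increase $X$ until $c=0$. The new $m$ is the old $m-c$, which lies in $[0,2\sigma]$, and the new $X$ is $Z-Y/d<Z$. So in either case we may assume \eqref{eq:five} together with $m\ge0$ and $0\le c<Y$.

Write $(X,Y,Z)=c(1,1,1)+(1-c)(X_1,Y_1,Z_1)$. The point $(X_1,Y_1,Z_1)$ has $c_1=0$, $m_1=m/(1-c)\ge0$ and $0<Y_1<Z_1$. By Lemma \ref{lem:basic}(a),(c) and convexity, $G^{m,c}$ has type $(X,Y,Z)$, and so does $D^{m,2c}$ when $d=1$. We conclude by \eqref{eq:mono} and, when $d=1$, by $2c\le1$.

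\subsubsection{The case $Z=X\ge Y$}
Here $c=Y$ and $m=d(1-X)$. Since (E2) fails, $m<4\sigma$. We have
\begin{equation}\label{eq:three}
(X,Y,X)=Y(1,1,1)+(X-Y)(1,0,1)+(1-X)(0,0,0).
\end{equation}
By Lemma \ref{lem:basic}(a),(b), for every $m'>m$ the family $G^{m',Y}$ has type $(X,Y,X)$, and so does $D^{m',2Y}$ when $d=1$. This proves the claim for $D$. It also proves the claim for $G$, unless $m-c=2\sigma$.

Suppose that $m-Y=2\sigma$. Then $Y<2\sigma$, and $Y<X$ because (E1) fails. Let $G_K$ denote the part of $G$ with $K\le\jb l<2K$. The proof of Lemma \ref{lem:basic} shows that $G_K^{0,1}$, $G_K^{0,0}$ and $G_K^{d,0}$ have summed types $(1,1,1)$, $(1,0,1)$ and $(0,0,0)$, respectively.

Choose $0<Y_-<Y<Y_+<\min(X,2\sigma)$. By \eqref{eq:three} with $Y_\pm$ in place of $Y$, the family $G_K^{m,Y_\pm}$ has summed type $(X,Y_\pm,X)$. Since $\kappa_{l'l}\le2K$ and $Y_\pm<2\sigma$,
\[
G_K^{4\sigma,2\sigma}\ls K^{Y-Y_\pm}G_K^{m,Y_\pm}.
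\]
Apply \eqref{eq:J} in the time variable, with $\beta=1$, to
\[
f_K(t)=\Big\|\sum_nb_nG_K^{4\sigma,2\sigma}(u_n,v_n)(t)\Big\|_{L^{1/X}_x}.
\]
As $|\cdot|_Y\le|\cdot|_X$, we obtain type $(X,Y,X)$.

\subsubsection{The case $Z=Y>X$}
Since (E1) fails, $m-c<2\sigma$.

We treat $D$ first, so let $d=1$. Then $X=c\le\frac12$. If $X=\frac12$, the failure of (E3) gives $0<m<4\sigma$. So Proposition \ref{prop:1D} proves the claim for $D$. If $\sigma=0$, it also proves the claim for $G$, because $G^{0,0}(u,v)\le(Su)^2+(Sv)^2$.

It remains to treat $G$ when $d\ge2$ or $\sigma>0$. We increase $X$ as follows. If $4\sigma<d(1-Y)$, we stop when $m=4\sigma$; then $c>2\sigma\ge0$. Otherwise we take $X$ just below $Y$; then $m$ and $c$ are close to $d(1-Y)$ and $Y$. In both cases $X<Y$, $c>0$ and $0\le m\le4\sigma$, with $m>0$ if $\sigma>0$.

Take $c'<c$ so close to $c$ that $c'>0$ and $m-c'\le2\sigma$, and write
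\[
(X,Y,Y)=c'(1,1,1)+(1-c')(X_1,Y_1,Y_1).
\]
The point $(X_1,Y_1,Y_1)$ satisfies the hypotheses of Lemma \ref{lem:loc}, with $m_1=m/(1-c')$. If $d=1$, then as $c'\to c=X$ we have $Y_1\to(Y-X)/(1-X)$. This limit is less than $\frac12$ because $m>0$, so we may assume $2Y_1\le1$. In every dimension, therefore, $G^{m_1,0}\le D^{m_1,1}$ has type $(X_1,Y_1,Y_1)$. By Lemma \ref{lem:basic}(a) and convexity, $G^{m,c'}$ has type $(X,Y,Y)$. Now \eqref{eq:mono} completes the proof. \qed

\section{Estimates for the singular value randomization}\label{sec:sv}

In this section we prove the sufficiency part of Theorem \ref{th:SR}. If $\min(p,q)\le2$, then $\alpha_1=\min(p,q)$ and Theorem \ref{th:HY} applies. So we assume $0<X,Y<1$. Put
\[
s(X,Y)=2d-dX-2Y,
\]
so that $2\sigma=s(X,Y)$. By Minkowski's inequality and \eqref{eq:LDE}, it suffices to show that $(|\CB_\sigma(u_n,v_n)|^2)_n$ has type $(X,Y,Z)$.

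\subsection{Low frequencies}

\begin{lem}\label{lem:low}
Let $\alpha$ be in the range stated in Theorem \ref{th:SR}. If all $\widehat{u_n},\widehat{v_n}$ are supported in $\{|\xi|\le K\}$, then $(|Uu_n|^2|Uv_n|^2)_n$ has type $(X,Y,Z)$ with constant $CK^{2\sigma}$.
\end{lem}

\begin{proof}
By scaling and a Galilean transformation, we may assume that the supports lie in $[0,1)^d$. Then $|Uu|^2|Uv|^2\le D^{4d,1}(u,u)+D^{4d,1}(v,v)$. Apply Proposition \ref{prop:full} with $d$ in place of $\sigma$. For this value, $\alpha_2=\alpha_1$ and the only exceptional case is $(d,p,q)=(1,\frac83,4)$.
\end{proof}

When $\sigma=0$, the constant does not depend on $K$, and the theorem follows.

Let $\sigma>0$. Fix a smooth Littlewood--Paley decomposition $1=\sum_{k\ge1}P_k$, where $P_1$ localizes to $|\xi|\le2$ and $P_k$ to $|\xi|\sim k$ for $k\ge2$. Let $\Phi_k$ be the absolute value of the kernel of $P_k$. For the data we use sharp cutoffs:
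\[
\sd^{-\sigma}u=\sum_{K\ge1}K^{-\sigma}u^K,\qquad\widehat{u^K}=K^\sigma\jb\xi^{-\sigma}\one_{\{K\le\jb\xi<2K\}}\widehat u.
\]
Each $(u_n^K)_n$ is a Bessel system, and $\sum_K\|u_n^K\|_2^2\le1$.

The function $P_1(Uu^N\overline{Uv^K})$ vanishes unless $N\sim K$, and $\sd^\sigma P_1$ has an integrable kernel. So Lemma \ref{lem:low} gives
\begin{equation}\label{eq:lowout}
\|a_nP_1\CB_\sigma(u_n,v_n)\|_{L^p_tL^q_x\ell^2_n}\ls\sum_{K\ge1}K^{-2\sigma}K^\sigma\|a\|_{\ell^\alpha}\ls\|a\|_{\ell^\alpha}.
\end{equation}

\subsection{Key estimates}
A \emph{box of scale $R$} is the product of a time interval of length $R^2$ and a cube of side $R$. We write $\jb F_Q$ for the average of $F$ over $Q$.

\begin{lem}\label{lem:nonfill}
Let $(f_n)$ be a Bessel system with Fourier supports in $\{|\xi|\le2N\}$. For every box $Q$ of scale $R\ge1/N$,
\[
\Big\langle\sum_n|Uf_n|^4\Big\rangle_Q\ls N^{2d}(NR)^{-1/2}.
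\]
\end{lem}

\begin{proof}
We may take $N=1$. Cover $Q$ by $O(R)$ sets $I\times Q'$, where $|I|=R$ and $Q'$ is a cube of side $R$. By translation, it is enough to consider such a set centered at the origin.

For $|t|\le R$, the kernel of $U(t)$ with a smooth frequency cutoff decays faster than any power of $|x|$ in $\{|x|\ge CR\}$. Hence
\[
\sup_{t\in I}\|U(t)f_n\|_{L^2(Q')}^2\ls\int\jb{x/R}^{-d-1}|f_n|^2\,dx.
\]
By \eqref{eq:Str} and Bernstein's inequality, $\int_I\|Uf_n\|_\infty^2\,dt\le R^{1/2}\|Uf_n\|_{L^4_tL^\infty_x}^2\ls R^{1/2}$. We multiply these two bounds and sum in $n$ using \eqref{eq:Bessel}. This gives $\sum_n\int_{I\times Q'}|Uf_n|^4\ls R^{d+1/2}$, as required.
\end{proof}

\begin{lem}[Summation of scales]\label{lem:Carl}
Let $0<X,Y<1$ and $\theta>0$. Consider finitely many functions $F_N\ge0$ with space-time Fourier supports in $\{|\tau|\le CN^2,\ |\xi|\le CN\}$. Suppose that $F_N\le H\eta_N^\theta$, where $0\le\eta_N\le1$ and $\jb{\eta_N}_Q\le(NR)^{-1/2}$ for every box $Q$ of scale $R\ge1/N$. Then
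\[
\Big\|\sum_NF_N\Big\|_{X,Y}\ls\|H\|_{X,Y}.
\]
\end{lem}

\begin{proof}
Let $M$ be the maximal operator over boxes. It is bounded by the composition of the maximal operators in $t$ and in $x$. By the Fefferman--Stein inequality \cite{FeS}, it is bounded on $L^{p_0}_tL^{q_0}_x$ for $1<p_0,q_0<\infty$. Choose $\beta>1$ with $\beta<\min(1/X,1/Y)$ and $\theta\beta'\ge1$, where $\beta'$ is the conjugate exponent.

Let $W\ge0$, and let $\mathcal Q_N$ be the grid of dyadic boxes of scale $1/N$. The function $F_N$ is reproduced by convolution with a Schwartz function adapted to such boxes. Therefore
\[
\int WF_N\ls\sum_{Q\in\mathcal Q_N}\Big(\inf_QMW\Big)\int_QH\eta_N^\theta\le\sum_{Q\in\mathcal Q_N}c_Q\inf_Q\Psi,
\]
where $c_Q=|Q|\jb{\eta_N}_Q^{1/\beta'}$ and $\Psi=MW\cdot(MH^\beta)^{1/\beta}$. If $Q_0$ is a dyadic box of scale $R$, Jensen's inequality gives the Carleson condition
\[
\sum_{Q\subset Q_0}c_Q\le\sum_{N\ge1/R}|Q_0|\jb{\eta_N}_{Q_0}^{1/\beta'}\ls|Q_0|.
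\]
Applying it to the maximal boxes contained in each level set of $\Psi$, we obtain
\[
\int W\sum_NF_N\ls\int\Psi\ls\|W\|_{1-X,1-Y}\|H\|_{X,Y}.
\]
The lemma follows by duality.
\end{proof}

\subsection{High frequencies}

\begin{prop}\label{prop:high}
Let $0<X,Y<1$, $2\sigma=s(X,Y)<d$ and $Z=\max(X,Y)$. If $4\sigma>d(1-Z)$, then $(|(1-P_1)\CB_\sigma(u_n,v_n)|^2)_n$ has type $(X,Y,Z)$.
\end{prop}

\begin{proof}
By the Hilbert space valued Littlewood--Paley inequality, it suffices to estimate
\[
\Big\|a_nk^\sigma\sum_{N,K}(NK)^{-\sigma}P_k\big(Uu_n^N\,\overline{Uv_n^K}\big)\Big\|_{L^p_tL^q_x\ell^2_{n,k\ge2}}.
\]
By symmetry we may assume $K\le N$. Write $k=\mu K$ and $N=\nu K$. A term vanishes unless
\[
\text{(HH)}\quad\nu\le2^5,\ \mu\ls1,\qquad\text{or}\qquad\text{(HL)}\quad\nu>2^5,\ \mu\sim\nu.
\]
Fix $\mu$ and $\nu$. Put $A_{n,K}=|P_{\mu K}(Uu_n^{\nu K}\overline{Uv_n^K})|^2$ if $\mu K\ge2$, and $A_{n,K}=0$ otherwise. By the triangle inequality in $(\mu,\nu)$, it is enough to prove that for some $\ep>0$,
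\begin{equation}\label{eq:goal}
\Big(\frac\mu\nu\Big)^{2\sigma}\Big\|\sum_KK^{-2\sigma}\sum_nb_nA_{n,K}\Big\|_{X,Y}\ls\min(\mu,\mu^{-1})^\ep|b|_Z.
\end{equation}

In Steps 1 and 2, $(X,Y)$ denotes a general point of $[0,1]^2$ and $Z=\max(X,Y)$. Let $\Lambda(X,Y)$ be the best constant in the summed type $(X,Y,Z)$ inequality for $(K^{-s(X,Y)}A_{n,K})$. By Lemma \ref{lem:conv}, $\log\Lambda$ is convex on each of the triangles $\{X\le Y\}$ and $\{X\ge Y\}$.

\emph{Step 1: the case (HH).} If $Z=1$ and $k\ge2$, then
\[
\big\||P_k(Uf\,\overline{Ug})|^2\big\|_{X,Y}\ls k^{s(X,Y)}\|f\|_2^2\|g\|_2^2.
\]
At $(1,1)$ this follows from \eqref{eq:OT} if $d=1$. If $d\ge2$, it follows from $Uf\,\overline{Ug}\in L^2_tL^{d/(d-1)}_x$ and Bernstein's inequality. At $(0,1)$ it follows from the case $(1,1)$ by Bernstein's inequality, and at $(1,0)$ from conservation of mass and Bernstein's inequality. H\"older's inequality gives the other points. Hence $\Lambda\ls\mu^{s(X,Y)}$ when $Z=1$.

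Next, $|P_k(Uf\,\overline{Ug})|^2\ls k^d\|f\|_2^2\,\Phi_k*|Ug|^2$. By \eqref{eq:Bessel}, this gives $\Lambda(0,0)\ls\mu^d$. Since $s(0,0)=2d$, convexity along rays from the origin yields
\begin{equation}\label{eq:HH}
\Lambda(X,Y)\ls\mu^{s(X,Y)-d(1-Z)}.
\end{equation}

\emph{Step 2: the case (HL).} By \eqref{eq:bil}, $\Lambda(1,1)\ls\nu^{-1}$. By \eqref{eq:Bessel},
\[
\sum_nb_nA_{n,K}\ls K^d\,\Phi_{\mu K}*\big|(b_n|Uu_n^{\nu K}|^2)_n\big|_Z.
\]
Suppose that $dX+2Y=d$ and $Y<1$, so that $s(X,Y)=d$. Then Minkowski's inequality, \eqref{eq:Str} and $\sum_K\|u_n^{\nu K}\|_2^2\le1$ give $\Lambda(X,Y)\ls1$. If $d=1$, the $L^4_tL^\infty_x$ Strichartz estimate also gives $\Lambda(0,1)\ls1$. Hence $\Lambda(0,Y)\ls1$ for $\frac12\le Y\le1$ in that case.

Now let $0<X,Y<1$ and $s(X,Y)<d$. The ray from $(1,1)$ through $(X,Y)$ reaches one of the points just described, without crossing the diagonal. Therefore
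\begin{equation}\label{eq:HL}
\Lambda(X,Y)\ls\nu^{-\ep_0},
\end{equation}
where $\ep_0>0$ is locally uniform in $(X,Y)$.

\emph{Step 3: summation in $K$.} We return to the given point. For small $\theta>0$, put $(X',Y')=(X,Y)/(1-\theta)$. Then $2\sigma=(1-\theta)s(X',Y')+2d\theta$. By H\"older's inequality in $n$,
\[
K^{-2\sigma}\sum_nb_nA_{n,K}\le H\Big(K^{-2d}\sum_nA_{n,K}\Big)^\theta,\qquad H=\sup_K\Big(K^{-s(X',Y')}\sum_nb_n^{\frac1{1-\theta}}A_{n,K}\Big)^{1-\theta}.
\]
We bound the supremum by the $\ell^{(1-\theta)/Z}$ norm in $K$ and use Minkowski's inequality. This gives $\|H\|_{X,Y}\le\Lambda(X',Y')^{1-\theta}|b|_Z$.

Let $N=\nu K$. We have $A_{n,K}\ls\Phi_{\mu K}*(|Uu_n^N|^4+|Uv_n^K|^4)$. By \eqref{eq:Bessel} and Lemma \ref{lem:nonfill}, a small constant multiple of $N^{-2d}\sum_nA_{n,K}$ satisfies the hypotheses on $\eta_N$ in Lemma \ref{lem:Carl}. Each $A_{n,K}$ has the Fourier support required there. Thus the left side of \eqref{eq:goal} is at most
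\[
C(\mu/\nu)^{2\sigma}\nu^{2d\theta}\Lambda(X',Y')^{1-\theta}|b|_Z.
\]
In the case (HH), \eqref{eq:HH} bounds the coefficient by a power of $\mu$ whose exponent tends to $4\sigma-d(1-Z)>0$ as $\theta\to0$. In the case (HL), \eqref{eq:HL} bounds it by $C\nu^{2d\theta-(1-\theta)\ep_0}$. Taking $\theta$ small proves \eqref{eq:goal}.
\end{proof}

\subsection{Conclusion}
By \eqref{eq:lowout}, it remains to show that $(|(1-P_1)\CB_\sigma(u_n,v_n)|^2)_n$ has type $(X,Y,2/\alpha_1)$ when $0<\sigma<\frac d2$.

\subsubsection{The case $d\ge2$}
Here $Z=2/\alpha_1=\max(X,Y)<1$. Since $3d\ge d+4$,
\[
4\sigma\ge4d-(2d+4)Z>d(1-Z),
\]
and Proposition \ref{prop:high} applies.

\subsubsection{The case $d=1$}
Here $2/\alpha_1=\max(X,Y,X+Y-\frac12)$. Consider the triples $(X,Y,Z)$ with $0<X,Y<1$ and $1<X+2Y\le2$. Let $\mathcal T$ be the set of those for which the family above, with $2\sigma=s(X,Y)$, has type $(X,Y,Z)$.

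The set $\mathcal T$ is convex. To see this, apply Stein's interpolation theorem to the analytic family
\[
a\mapsto\big(a_n(1-P_1)\CB_z(u_n,v_n)\big)_n,
\]
acting from $\ell^\alpha$ to $L^p_tL^q_x\ell^2$. On vertical lines we have $\CB_{\sigma+i\tau}(u,v)=\sd^{i\tau}\CB_\sigma(\sd^{-i\tau}u,\sd^{i\tau}v)$. The operator $\sd^{i\tau}$ preserves Bessel systems, and its norm on $L^q_x\ell^2$ grows polynomially in $\tau$.

By the case $\sigma=0$, the set $\mathcal T$ contains $(X,Y,2/\alpha_1)$ if $X+2Y=2$ and $X\ne\frac12$. By Proposition \ref{prop:high}, it contains $(X,Y,\max(X,Y))$ if $2X+4Y-\max(X,Y)<3$. This last condition holds if $Y\le\frac12$, and also if $X\le Y<\frac35$. So only the points with $Y>\frac12$ and $X+2Y<2$ remain.
\begin{itemize}
\item If $X<\frac12$, use the vertical segment from $(X,\frac12)$ to the line $X+2Y=2$. Along it, $2/\alpha_1=Y$.
\item If $X>\frac12$, use the segment from $(\frac12,\frac12)$ through $(X,Y)$ to the line $X+2Y=2$. Along it, $2/\alpha_1=X+Y-\frac12$.
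\item If $X=\frac12$, we may assume $Y\ge\frac35$. For small $\ep>0$, use the segment from $(\frac12+\ep,\frac{11}{20})$ through $(X,Y)$ to the line $X+2Y=2$. It ends at a point with first coordinate less than $\frac12$, so both endpoints belong to $\mathcal T$ with $Z=Y$.
\end{itemize}
This proves the sufficiency part of Theorem \ref{th:SR}. \qed

\section{Optimality of the Schatten exponents}\label{sec:opt}

\begin{prop}\label{prop:nec}
Let $\sigma\ge0$ and $p,q\in[1,\infty)$. If \eqref{eq:SR} or \eqref{eq:FR} holds for some $r$, then $\alpha\le\alpha_2$. If moreover $(d,\sigma,p,q)$ is exceptional, then $\alpha<\alpha_2$.
\end{prop}

This is the necessity part of Theorem \ref{th:FR}. It also gives the necessity part of Theorem \ref{th:SR}, because $\alpha_2\le\alpha_1$, and because $(d,\sigma,p,q)=(1,0,\frac83,4)$ satisfies (E3).

\subsection{Reduction to a square function}
Assume \eqref{eq:SR} or \eqref{eq:FR}. We first extend the estimate to finite sums $\sum_na_n|u_n\rangle\langle v_n|$ formed with Bessel systems, keeping $\|a\|_{\ell^\alpha}$ on the right. Order the $a_n$ decreasingly. By continuity we may assume they are distinct, so the choice of singular value decomposition plays no role.

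A Bessel system is the image of the standard basis under a contraction $A=V|A|$, where $V$ is an isometry. We have $|A|=\frac12(W+W^*)$ with the unitary $W=|A|+i(1-|A|^2)^{1/2}$. So every Bessel system is the average of two orthonormal systems, and the extension follows by sesquilinearity.

By \eqref{eq:subg}, \eqref{eq:LDE} and H\"older's inequality, $\E|\sum z_ng_n|\gtrsim\|z\|_{\ell^2}$ and $\E|h_lh_{l'}|\gtrsim1$. Suppose that each $u_n$ and each $v_n$ has Fourier support in a single cube $l+[0,1)^d$. Then the Wiener randomization only multiplies the $n$-th term by some $h_lh_{l'}$. For either randomization, Minkowski's inequality gives
\begin{equation}\label{eq:sq}
\|a_n\CB_\sigma(u_n,v_n)\|_{L^p_tL^q_x\ell^2_n}\ls\|a\|_{\ell^\alpha}.
\end{equation}

\subsection{Wave packets}
Fix $\phi$ with $\widehat\phi\in C_c^\infty((0,1)^d)$ such that $|U\phi|\ge1$ on $[-1,1]\times[-20,20]^d$. A nonnegative $\widehat\phi$ supported near the origin will do. Take parameters
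\[
k\le\min(1,K),\qquad L\ge1/k,\qquad\tau=\min(L/K,k^{-2}),\qquad T\ge\tau,
\]
where $T=\tau$ if $L>K/k^2$. Define
\[
\phi_{\xi,y,t_0}=U(-t_0)\big[k^{d/2}e^{ix\cdot\xi}\phi(k(x-y))\big]
\]
for
\[
\xi\in k\Z^d\cap[K,2K)^d,\qquad y\in k^{-1}\Z^d\cap[-6L,6L]^d,\qquad t_0\in\tau\Z\cap[0,T).
\]
The number of these packets is comparable to $(KL)^dT/\tau$.

\begin{lem}\label{lem:packet}
A fixed multiple of $(\phi_{\xi,y,t_0})$ is a Bessel system, and
\[
\sum_{\xi,y,t_0}|U\phi_{\xi,y,t_0}|^4\gtrsim(kK)^d\qquad\text{on }[0,T)\times[0,L]^d.
\]
If $k=L=1$, then a fixed multiple of $(\phi_{2\xi,y,t_0})$ is also a Bessel system, and the same lower bound holds for $\sum|U\phi_{2\xi,y,t_0}|^2|U\phi_{\xi,y,t_0}|^2$.
\end{lem}

\begin{proof}
Packets with different $\xi$ have disjoint Fourier supports. Fix $\xi$ and let $t_0-t_0'=j\tau$. The inner product of two packets has modulus
\[
\Big|\int e^{i(z\cdot\eta+\vartheta|\eta|^2)}|\widehat\phi(\eta)|^2\,d\eta\Big|,\qquad z=2kj\tau\xi-k(y-y'),\qquad\vartheta=k^2j\tau.
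\]
Note that $|\vartheta|\le|j|$. If $|j|<12$, the integral is $O(\jb z^{-M})$ for every $M$. If $|j|\ge12$, then $\tau=L/K$, and on the support of $\widehat\phi$,
\[
|z_1+2\vartheta\eta_1|\ge2kL|j|-12kL\ge|j|.
\]
So the gradient of the phase has size at least a constant times $|z|+|j|$, and the integral is $O((|z|+|j|)^{-M})$. For each $j$, the vector $z$ lies in a translate of $\Z^d$. Schur's test now bounds the Gram matrix. The same argument applies with $2\xi$ in place of $\xi$.

For the lower bound, we use
\[
|U(t)\phi_{\xi,y,t_0}(x)|=k^{d/2}\big|(U(k^2(t-t_0))\phi)\big(k(x-y-2(t-t_0)\xi)\big)\big|.
\]
Given $(t,x)$ in the box and any $\xi$, choose $t_0$ with $0\le t-t_0<\tau$. Then choose $y$ within $1/k$ of $x-2(t-t_0)\xi$ in each coordinate. This packet has modulus at least $k^{d/2}$ at $(t,x)$, and there are $(K/k)^d$ values of $\xi$. If $k=L=1$, then $\phi_{2\xi,y,t_0}$ is also large there, since $x-y-4(t-t_0)\xi\in[-20,20]^d$.
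\end{proof}

Families with different $K$ have disjoint Fourier supports, so we may use several at once. We keep $L$ and $T$ fixed, allow $k$ and $\tau$ to depend on $K$, and put $a_n=a_K$ on the $K$-th family. In \eqref{eq:sq}, let $v_n$ be a fixed multiple of $\jb K^{-\sigma}\sd^\sigma\phi_{\xi,y,t_0}$. Let $u_n$ be either $v_n$ or, when $k=L=1$, the same expression with $2\xi$ in place of $\xi$.

The product of the two packets has spatial Fourier support in $\zeta+[-1,1]^d$, where $\zeta=0$ for the first choice and $\zeta=\xi$ for the second. On this set, $\jb\zeta^\sigma\sd^{-\sigma}$ acts by convolution with a kernel bounded by $C\jb x^{-d-1}$. So \eqref{eq:sq} and Lemma \ref{lem:packet} imply
\begin{equation}\label{eq:test}
\Big(\sum_Ka_K^2w_K^2(kK)^d\Big)^{1/2}T^{1/p}L^{d/q}\ls\Big(\sum_Ka_K^\alpha(KL)^d\,\frac T\tau\Big)^{1/\alpha}.
\end{equation}
Here $w_K=\jb K^{-2\sigma}$ for the first choice of $u_n$, and $w_K=K^{-\sigma}$ for the second.

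\subsection{Proof of Proposition \ref{prop:nec}}
First take a single value of $K$ in \eqref{eq:test}. We use the second choice of $u_n$ only in the last row of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}\hline
Parameters&Consequence of \eqref{eq:test}\\\hline
$k=K=L=1$, $T\to\infty$&$T^{1/p}\ls T^{1/\alpha}$\\
$k=K=T=1$, $L\to\infty$&$L^{d/q}\ls L^{d/\alpha}$\\
$K=1$, $L=T=k^{-2}\to\infty$&$L^{d/q+1/p-d/4}\ls L^{d/\alpha}$\\
$k=T=1$, $L=K\to\infty$&$K^{d/2+d/q-2\sigma}\ls K^{2d/\alpha}$\\
$k=L=1$, $T=1/K$, $K\to\infty$&$K^{d/2-1/p-\sigma}\ls K^{d/\alpha}$\\\hline
\end{tabular}
\end{center}
These are exactly the five conditions that make up $\alpha\le\alpha_2$.

Now suppose that $(d,\sigma,p,q)$ is exceptional and $\alpha=\alpha_2>2$. We take $J$ values of $K$ and put $a_K=w_K^{-1}(kK)^{-d/2}$. The left side of \eqref{eq:test} is then $J^{1/2}T^{1/p}L^{d/q}$.
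\begin{itemize}
\item For (E1), take $k=L=T=1$, $K=2,4,\dots,2^J$ and $w_K=K^{-\sigma}$. Each summand on the right is $K^{p(\sigma-d/2)+d+1}=1$.
\item For (E2), take $k=T=1$, $L=2^J$, $K=2,4,\dots,2^J$ and $w_K=\jb K^{-2\sigma}$. Each summand on the right is comparable to $K^{q(2\sigma-d/2)+d}L^d=L^d$.
\item For (E3), take $L=4^J$, $T=L^2$, $k=(K/L)^{1/2}$ and $w_K=\jb K^{-2\sigma}$. Then $\tau=L/K$, and the summand on the right is
\[
\jb K^{2\sigma p}K^{2-3p/4}L^{p/4}T.
\]
If $\frac1p=\frac38$, use $K=4^{-1},\dots,4^{-J}$. If $\frac1p=\frac38-\sigma$, use $K=4,\dots,4^J$. In both cases each summand is comparable to $L^{p/4}T$.
\end{itemize}
In all three cases, \eqref{eq:test} reduces to $J^{1/2}\ls J^{1/\alpha}$, which is false for large $J$. This proves Proposition \ref{prop:nec}, and completes the proofs of Theorems \ref{th:SR} and \ref{th:FR}. \qed

\end{document}
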